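# The fixed points of nonlinear smoothing transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random Lipschitz map $\Psi$ with $N$ arguments in a complete separable metric space transforms a law $\mu$ into the law of $\Psi(X_1,\dots,X_N)$, where the $X_i$ are i.i.d. with law $\mu$. If this transform contracts in $L^p$, it has at most one fixed point with a finite $p$th moment, but usually many others. Existing descriptions of the full set of fixed points depend on the algebra of sums or maxima. We give one for general $\Psi$. Under a bunching condition, the fixed points correspond bijectively to the invariant measures of a linear operator, which records the response of $\Psi$ to a single large argument. No moment or regularity condition is placed on the fixed points. The correspondence also identifies every domain of attraction and shows that exactly one fixed point is endogenous. The exponent in the bunching condition is sharp, and the condition is automatic for supercritical scalar or irreducible matrix slopes. On the halfline we also treat the boundary case, where strict contraction fails.

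## 1. Introduction

Let $N$ be a random nonnegative integer and $\Psi$ a random function of $N$ arguments. We consider the recursive distributional equation

$$X\overset{d}{=}\Psi(X_1,\dots,X_N),\tag{1.1}$$

where $X_1,X_2,\dots$ are i.i.d. copies of $X$, independent of $(N,\Psi)$. Write $S\lambda$ for the law of the right-hand side when the $X_i$ have law $\lambda$. A *solution* is a fixed point of $S$. The basic questions about (1.1), set out by Aldous and Bandyopadhyay [1], are to find the solutions, to find their domains of attraction, and to decide which of them are endogenous.

For $\Psi(x)=\sum T_ix_i$ and $\Psi(x)=\max T_ix_i$ on the halfline, all solutions were determined by Alsmeyer, Biggins and Meiners [2], completing a line of work that goes back to Durrett and Liggett [9]. In the nongeometric case they form a one-parameter family whose tails are governed by a root $\alpha$ of $\mathbb E\sum T_i^\alpha=1$. The analysis starts from the fact that a Laplace transform or a distribution function converts (1.1) into $f(t)=\mathbb E\prod f(tT_i)$. No such reduction is available once sums, maxima, minima and other operations are mixed. The contraction method [21] still applies, but it sees only one solution.

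The purpose of this paper is to show that the classification does not depend on the algebra. Here is the simplest instance. Let $xe_i$ be the vector with $i$th coordinate $x$ and all other coordinates $0$. Call nonnegative weights $(T_i)$ *nongeometric* if no proper closed subgroup of $(0,\infty)$ almost surely contains all the positive $T_i$.

**Theorem 1.1.** *Let $\Psi:[0,\infty)^N\to[0,\infty)$. Suppose that there are $p>0$ and nonnegative random variables $C,G_i,T_i$ such that $\Psi(0)\le C$,*

$$|\Psi(x)-\Psi(y)|^p\le\sum_iG_i^p|x_i-y_i|^p,\qquad \mathbb E\sum_iG_i^p<1,\qquad \sup_{x\ge0}|\Psi(xe_i)-T_ix|\le C,$$

*and that $C$, $N$ and $\sum G_i$ have moments of all orders.*

(a) *If $\mathbb E\sum\mathbf 1_{\{T_i>0\}}<1$, then (1.1) has exactly one solution.*

(b) *If $\mathbb E\sum\mathbf 1_{\{T_i>0\}}>1$ and $(T_i)$ is nongeometric, let $\alpha\in(0,p)$ solve $\mathbb E\sum T_i^\alpha=1$. For each $c\ge0$ there is exactly one solution $\mu_c$ with $t^\alpha\mu_c(t,\infty)\to c$ as $t\to\infty$. There are no other solutions, and only $\mu_0$ is endogenous.*

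The pathwise hypotheses hold, for example, in the following cases.

- The map $(D+\sum H_ix_i)^+$ with real coefficients, for $p\le1$. Here $G_i=|H_i|$ and $T_i=H_i^+$.
- The distance, or the effective resistance, between two terminals of a random finite connected network whose $i$th edge has length $D_i+G_ix_i$ with $D_i\ge0$, for $p\le1$. Here $T_i=G_i$ if the edge separates the terminals, and $T_i=0$ otherwise.
- The game value $\max_j\min_{i\in I_j}(D_i+G_ix_i)$, where $D_i\ge0$ and $(I_j)$ is a random partition, for any $p$. Here $T_i=G_i$ if $\{i\}$ is a block, and $T_i=0$ otherwise.

The general result holds on any complete separable metric space, and its proof uses couplings in place of transforms. Two large arguments rarely occur together, so $S$ differs from a linear operator $Q$ by a finite transport cost. The operator $Q$ contracts large displacements, and by hypothesis $S$ contracts small ones. Consequently, bounded orbits of $S$ and $Q$ shadow each other.

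## 2. Main results

Let $(E,d)$ be a complete separable metric space with more than one point. Fix $o\in E$ and put $|x|=d(o,x)$. Now $ze_i\in E^N$ has $i$th coordinate $z$ and all other coordinates $o$. All random maps are jointly measurable, and $N<\infty$.

**(A1)** There are random variables $C\ge0$ and $L_1,\dots,L_N\ge1$, and random maps $A_1,\dots,A_N:E\to E$ fixing $o$, such that for all $x,y\in E^N$ and $z,w\in E$,

$$d(\Psi(x),\Psi(y))\le\sum_iL_i\,d(x_i,y_i),\qquad |\Psi(o,\dots,o)|\le C,$$

$$d(A_iz,A_iw)\le L_i\,d(z,w),\qquad d(\Psi(ze_i),A_iz)\le C.$$

We call the $A_i$ the *slopes* of $\Psi$, although they need not be linear. Put $B=\sum_iL_i$, so that $B\ge N$.

Attach independent copies of these data to the vertices of the Galton–Watson tree with offspring number $N$. Let $\Psi_n((x_v)_{|v|=n})$ be the value produced at the root by values $x_v$ in generation $n$. Let $A_v$ be the composition of the slopes along the path from $v$ to the root.

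**(A2)** There are $p>0$, $n\ge1$ and $\kappa<1$ such that

$$\mathbb E\,d(\Psi_n(X),\Psi_n(Y))^p\le\kappa\,\mathbb E\,d(X_v,Y_v)^p$$

whenever the pairs $(X_v,Y_v)$ are i.i.d. and independent of the marked tree.

This is the usual hypothesis of the contraction method in $L^p$. The growth of the slopes is measured by

$$\overline m_n(s)=\sup_{x\ne y}\ \mathbb E\sum_{|v|=n}\frac{d(A_vx,A_vy)^s}{d(x,y)^s},\qquad \underline m_n(s)=\inf_{x\ne o}\ \mathbb E\sum_{|v|=n}\frac{|A_vx|^s}{|x|^s}.$$

**(A3)** There is $q\in(0,p]$ such that $\mathbb EC^q<\infty$, $\mathbb EB^{1+(q\vee1)}<\infty$, and $\overline m_n(q)<1$ for some $n$.

**(A4)** $\underline m_n(q/2)>1$ for some $n$.

When (A2) is not assumed, take $p=q$. Condition (A4) is the bunching condition. Roughly, it asks that the largest and smallest characteristic exponents of the slopes differ by a factor less than $2$.

On a Banach space, (A1) holds for every Lipschitz $\Psi$, with $A_iz=\Psi(ze_i)-\Psi(0)$. If (A2) holds with $n=1$, these slopes satisfy $\overline m_1(p)\le\kappa$. To see this, let $(X_i,Y_i)$ equal $(z,w)$ with probability $\delta$ and $(0,0)$ otherwise, and let $\delta\downarrow0$. In this situation (A3), with $q=p$, is only an integrability condition on the data.

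Let $\mathcal M$ be the set of Borel measures on $E\setminus\{o\}$ that are finite outside every neighbourhood of $o$. Convergence in $\mathcal M$ means convergence of the integrals of all bounded continuous functions vanishing near $o$. A law on $E$ is regarded as an element of $\mathcal M$ by discarding its atom at $o$. Conversely, if $\nu(|x|>t)\le1$, let $\nu^t$ be the law that agrees with $\nu$ on $\{|x|>t\}$ and has its remaining mass at $o$. The linear operator associated with (1.1) is

$$Q\nu=\mathbb E\sum_{i=1}^N\nu\circ A_i^{-1}\qquad\text{on }E\setminus\{o\}.$$

Let $\mathcal F$ be the set of all solutions, and let

$$\mathcal I=\Big\{\nu\in\mathcal M:\ Q\nu=\nu,\ \int(|x|^q\wedge1)\,d\nu<\infty\Big\}.$$

Write $\mathcal F_*$ and $\mathcal I_*$ for the subsets on which $|x|^{q/2}\mathbf 1_{\{|x|>1\}}$ is integrable. Two laws are *close* if they have a coupling with $\mathbb E\,d(X,Y)^q<\infty$. Closeness to $\nu^t$ does not depend on $t$.

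**Theorem 2.1.** *Assume (A1) and (A3).*

(a) *For each $\mu\in\mathcal F_*$, the limit $\nu_\mu=\lim_nQ^n\mu$ exists and belongs to $\mathcal I_*$, and $\mu$ is close to $\nu_\mu^t$.*

(b) *If (A2) holds, then $\mu\mapsto\nu_\mu$ is a bijection from $\mathcal F_*$ onto $\mathcal I_*$. The solution corresponding to $\nu$ is the weak limit of $S^n\nu^t$, and it is the only solution close to $\nu^t$.*

(c) *If (A4) holds, then $\mathcal F=\mathcal F_*$ and $\mathcal I=\mathcal I_*$.*

*In particular, under (A1)–(A4) the set of all solutions to (1.1) is parametrized by the convex cone $\mathcal I$.*

The correspondence extends to the dynamics.

**Theorem 2.2.** *Assume (A1)–(A4). Let $\mu\in\mathcal F$ and let $\lambda$ be any law on $E$. Then $S^n\lambda\to\mu$ weakly if and only if $Q^n\lambda\to\nu_\mu$ in $\mathcal M$.*

Each solution is the marginal of an invariant recursive tree process. It is called *endogenous* if the value at the root is a measurable function of the marked tree [1, Definition 7].

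**Theorem 2.3.** *Assume (A1) and (A3), and let $\mu\in\mathcal F_*$. If $\mu$ is endogenous, then $\nu_\mu=0$. Under (A2) the converse holds. Hence, under (A1)–(A4), exactly one solution is endogenous.*

For scalar slopes $A_ix=T_ix$ with $T_i\ge0$, put $m(s)=\mathbb E\sum_{i:T_i>0}T_i^s$. Let $\mathbb G$ be the smallest closed subgroup of $(0,\infty)$ that almost surely contains the positive $T_i$.

**Corollary 2.4.** *Let $E$ be a closed cone in a separable Banach space, with $o=0$, and assume (A1)–(A3) with scalar slopes.*

(a) *If $m(0)<1$, there is exactly one solution.*

(b) *If $m(0)>1$, let $\alpha\in(0,q)$ solve $m(\alpha)=1$. Then (A3) and (A4) hold after lowering $q$, and*

$$\mathcal I=\{\nu\in\mathcal M:\ \nu(s\,\cdot)=s^{-\alpha}\nu\ \text{ for all }s\in\mathbb G\}.$$

*If moreover $\mathbb G=(0,\infty)$, the solutions correspond bijectively to the finite measures $\sigma$ on the unit sphere of $E$, through $\nu_\mu(|x|>t,\ x/|x|\in\cdot)=t^{-\alpha}\sigma$, and $t^\alpha\mu(t\,\cdot)\to\nu_\mu$ as $t\to\infty$.*

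**Corollary 2.5.** *Let $E$ be a finite-dimensional normed space, with $o=0$. Assume (A1)–(A3) with linear slopes, and that no subspace other than $\{0\}$ and $E$ is almost surely invariant under all of them. Put $\varrho(s)=\lim_n(\mathbb E\sum_{|v|=n}\|A_v\|^s)^{1/n}$, and suppose that $\varrho(s)>1$ for some $s\in(0,q)$.*

*Then (A3) and (A4) hold after lowering $q$. Moreover, $\mathcal I$ contains a nonzero measure that is homogeneous of degree $-\alpha$, where $\alpha\in(0,q)$ solves $\varrho(\alpha)=1$.*

## 3. Further results and discussion

The theory in [2] includes the boundary case $m(\alpha)=1$, $m'(\alpha)=0$, in which $m\ge1$ and (A3) fails. It too has a nonlinear version. Let $\varphi$ be the Laplace transform of a nonzero, nonnegative solution to $W\overset{d}{=}\sum T_i^\alpha W_i$.

**Theorem 3.1.** *Let $E=[0,\infty)$ and $p\ge1$. Suppose that $T_i\ge0$, $\Psi(0)\le C$ and*

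$$|\Psi(x)-\Psi(y)|^p\le\sum_iT_i^p|x_i-y_i|^p,\qquad \sup_{x\ge0}|\Psi(xe_i)-T_ix|\le C.$$

*Let $(T_i)$ be nongeometric, with $m(0)>1$, $m(\alpha)=1$ and $m'(\alpha)=0$ for some $\alpha\in(0,p)$. With $L_i=T_i\vee1$, assume that $\mathbb EC^q$ and $\mathbb EB^{1+(q\vee1)}$ are finite for some $q\in(\alpha,p]$.*

*Then for each $c\ge0$ there is exactly one solution $\mu_c$ such that*

$$\frac{\mu_c(x,\infty)}{1-\varphi(x^{-\alpha})}\to c\qquad(x\to\infty).$$

*It attracts every law with this tail behaviour, and there are no other solutions.*

The denominator is asymptotic to a multiple of $x^{-\alpha}\log x$; see [7, 15]. The next result shows that the main hypotheses cannot simply be relaxed.

**Proposition 3.2.** (a) *Let $0<\theta<q/2$. There is an equation on $[0,\infty)^2$ satisfying (A1)–(A3) and $\underline m_1(\theta)>1$, for which some $\nu\in\mathcal I$ is not the limit of $Q^n\mu$ for any solution $\mu$.*

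(b) *There is an equation satisfying the general hypotheses of Theorem 1.1, with $m(0)=1$, for which $\mathcal I=\{0\}$ and $\mathcal F$ is uncountable.*

Without (A4), interactions between several large arguments matter. But only finitely many arguments are involved, provided solutions have some positive moment. By Lemma 6.1 below, they have a moment of order $s<q$ whenever $\underline m_n(s)>1$ for some $n$.

**Theorem 3.3.** *Let $\Psi$ and $\Psi'$ satisfy (A1)–(A3) with the same $N,C,L_i,p,q$. Let $j\ge1$ and $\mathbb EB^{j+(q\vee1)}<\infty$. Suppose that $d(\Psi(x),\Psi'(x))\le C$ whenever at most $j$ coordinates of $x$ differ from $o$. Then each solution of either equation with a finite moment of order $q/(j+1)$ is close to exactly one solution of the other.*

We now describe earlier work. For sums and maxima on the halfline, see [2, 3, 7, 9, 15]. Classifications for affine equations were subsequently obtained in the inhomogeneous and two-sided cases [5, 6], for similarity matrices [16], and for nonnegative matrices [17]. All of these use Laplace or Fourier transforms. A nonlinear equation whose distribution function satisfies a closed recursion is solved in [4]. For general maps, contraction arguments produce the attracting endogenous solution; see [1, 11, 21].

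The closest predecessor in method is Rüschendorf [20]. He applied minimal $L^s$ metrics to classes of laws at finite distance from a given law, and so matched the solutions of inhomogeneous sum and max equations with those of the homogeneous ones. Our notion of closeness is his, and Theorem 3.3 is a nonlinear counterpart of his correspondence.

For $N=1$, comparing a random map with its linear part at infinity is an established route to the tail of the stationary law [12, 18]. Combining different contraction mechanisms at small and large distances in one cost is in the spirit of Hairer, Mattingly and Scheutzow [13]. Transport with a reservoir is taken from Figalli and Gigli [10].

Our results do not contain all of the linear theory. We impose stronger moment conditions on the data than [2] does, and (A2) excludes equations, such as that of Quicksort, which contract only among laws with a given mean. Theorems 2.1–2.3 make no use of the linear theory, whereas Theorem 3.1 relies on [2].

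Sections 4 and 5 contain preliminaries, and Section 6 gives moment bounds. Sections 7 and 8 compare the orbits of $S$ and $Q$. The results of Section 2 are deduced in Sections 9–11, and those of this section are proved in Sections 12 and 13. The letter $K$ denotes a finite constant that may change from line to line.

## 4. The associated branching model

Let $L(v)$ be the product of the Lipschitz constants along the path to $v$, and let $C(v)$ be the copy of $C$ at $v$. Put

$$B_n=\sum_{|v|=n}L(v),\qquad C_n=\sum_{|v|<n}L(v)C(v),$$

and let $N_n\le B_n$ be the size of generation $n$. Writing $[\,\cdot\,]_i$ for a quantity computed in the subtree of the $i$th child, we have

$$B_n=\sum_iL_i[B_{n-1}]_i,\qquad C_n=C+\sum_iL_i[C_{n-1}]_i.$$

By (A1), $d(\Psi(x),A_ix_i)\le C+\sum_{j\ne i}L_j|x_j|$. Induction now shows that $\Psi_n$ satisfies (A1) with data $C_n,L(v),A_v$. In particular,

$$d(\Psi_n(x),A_vx_v)\le C_n+\sum_{w\ne v}L(w)|x_w|.\tag{4.1}$$

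For $y_v\ge0$, subadditivity if $q\le1$ and Jensen's inequality if $q>1$ give

$$\Big(\sum_vL(v)y_v\Big)^q\vee\sum_v(L(v)y_v)^q\ \le\ B_n^{(q-1)^+}\sum_vL(v)y_v^q.\tag{4.2}$$

Applying (4.2) to the two recursions, with the appropriate exponents, shows that $B_n$ and $C_n$ inherit the moment conditions in (A3).

The transforms associated with $\Psi_n$ and $(A_v)_{|v|=n}$ are $S^n$ and $Q^n$. By independence, $\overline m_n(s)$ is submultiplicative in $n$ and $\underline m_n(s)$ is supermultiplicative. Since $\overline m_1(q)\le\mathbb EB^{q\vee1}$, the sequence $\overline m_n(q)$ decays exponentially under (A3). If (A2) holds for $(n,\kappa)$, it holds for $(jn,\kappa^j)$.

Finally, if laws $\lambda_j$ converge weakly to $\lambda$, then $S^n\lambda_j\to S^n\lambda$ weakly and $Q^n\lambda_j\to Q^n\lambda$ in $\mathcal M$. This follows from continuity of the maps and dominated convergence.

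## 5. Transport distances

Put $r=p\vee1$ and

$$\|\nu\|=\int\big(|x|^q\wedge|x|^{q/2}\big)\,d\nu.$$

Thus $\mathcal F_*$ and $\mathcal I_*$ consist of the fixed points of $S$ and $Q$ on which $\|\cdot\|$ is finite.

For laws $\lambda,\lambda'$, let $\ell(\lambda,\lambda')=\inf(\mathbb E\,d(X,Y)^q)^{1/r}$, the infimum being over couplings. This is the Wasserstein distance of order $r$ for the metric $d^{q/r}$. It may be infinite, it satisfies the triangle inequality, and it is lower semicontinuous under weak convergence [22, Chapters 4 and 6].

For finite $\nu,\nu'\in\mathcal M$, let

$$\ell^\circ(\nu,\nu')=\inf_\pi\Big(\int d(x,y)^q\,d\pi\Big)^{1/r},$$

where $\pi$ ranges over the finite measures on $E^2$ whose marginals agree with $\nu$ and $\nu'$ off $o$. The triangle inequality holds here too: add mass at $(o,o)$ until two given plans have the same total mass, and glue them.

Applying $A_v$ to both coordinates of a plan gives

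$$\ell^\circ(Q^n\nu,Q^n\nu')\le\overline m_n(q)^{1/r}\,\ell^\circ(\nu,\nu').\tag{5.1}$$

The function $g(s)=s^q\wedge s^{q/2}$ satisfies $g(s+u)\le2^q(g(s)+u^q)$, so

$$\|\nu'\|\le2^q\big(\|\nu\|+\ell^\circ(\nu,\nu')^r\big).\tag{5.2}$$

If $t\ge1$ and $\nu^t$ is defined, moving the mass in $\{|x|\le t\}$ to $o$ gives

$$\ell^\circ(\nu,\nu^t)^r\le t^{q/2}\|\nu\|.\tag{5.3}$$

**Lemma 5.1.** *If the laws $\lambda$ and $\lambda'$ each give mass at most $1/2$ to $\{|x|>t\}$, then $\ell(\lambda,\lambda')\le\ell^\circ(\lambda,\lambda')+3t^{q/r}$.*

*Proof.* Restrict a plan for $\ell^\circ$ to $\{|x|\vee|y|>t\}$, where it has mass at most $1$. Move any coordinate of modulus at most $t$ to $o$. This increases $d(x,y)$ by at most $t$. Completing the mass at $(o,o)$ gives a coupling of $\lambda^t$ and $\lambda'^{\,t}$, so Minkowski's inequality yields $\ell(\lambda^t,\lambda'^{\,t})\le\ell^\circ(\lambda,\lambda')+t^{q/r}$. Also $\ell(\lambda,\lambda^t)\le t^{q/r}$, and likewise for $\lambda'$. ∎

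Let $\beta$ be the bounded Lipschitz metric on finite measures, defined by the test functions with $|f|\le1$ and Lipschitz constant at most $1$. It is complete and metrizes weak convergence. Put $\chi_j(x)=(j|x|-1)^+\wedge1$. A sequence $(\nu_n)$ converges in $\mathcal M$ if and only if $(\chi_j\nu_n)_n$ is $\beta$-Cauchy for each $j$.

For a test function $f$, the product $f\chi_j$ is $(j+1)$-Lipschitz and vanishes on $\{|x|\le1/j\}$. Splitting a plan according to whether $d(x,y)\le\delta$, we obtain

$$\beta(\chi_j\nu,\chi_j\nu')\le(j+1)j^q\,\delta\,(\|\nu\|+\|\nu'\|)+2\delta^{-q}\ell^\circ(\nu,\nu')^r\qquad(\delta>0).\tag{5.4}$$

## 6. Moments of fixed points

A family of laws is *bounded in probability* if the masses of $\{|x|>t\}$ tend to $0$ uniformly as $t\to\infty$. The following lemma is what removes all moment assumptions on solutions.

**Lemma 6.1.** *Assume (A1) and $\mathbb EN<\infty$. Suppose that $\underline m_n(s)>1\ge\overline m_n(s')$ for some $n$ and some $0<s<s'$.*

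(a) *If $(S^j\lambda)_{j\ge0}$ is bounded in probability, then $\sup_j\int|x|^s\,dS^j\lambda<\infty$.*

(b) *If $\nu\in\mathcal M$ is finite or $Q$-invariant and $\sup_jQ^j\nu(|x|>1)<\infty$, then $\sup_j\int_{|x|>1}|x|^s\,dQ^j\nu<\infty$.*

*Proof.* Put $\rho_v(x)=|A_vx|/|x|$. Since $(\rho\wedge1)^s\ge\rho^s-\rho^{s'}$, there is a multiple $k$ of $n$ such that

$$\mathbb E\sum_{|v|=k}(\rho_v(x)\wedge1)^s\ge2^{s+2}+2\qquad(x\ne o).$$

Choose $\varepsilon\in(0,1)$ with $\varepsilon^s\mathbb EN_k\le1$. Choose $M$ so that the event $G=\{B_k\vee C_k\le M\}$ satisfies $\mathbb E[N_k;G^c]\le1$. Then

$$\mathbb E\Big[\mathbf 1_G\sum_{|v|=k}(\rho_v(x)\wedge1)^s\,\mathbf 1_{\{\rho_v(x)\ge\varepsilon\}}\Big]\ge2^{s+2}\qquad(x\ne o).\tag{6.1}$$

For $u>0$ let $f_u(x)=(|x|\wedge u)^s$. Note that $f_u(y)\ge((|y|/|x|)\wedge1)^sf_u(x)$.

(a) Choose $t$ with $S^j\lambda(|x|>t)\le1/(2M)$ for all $j$, and put $t'=t\vee(2M(1+t)/\varepsilon)$. Let the $X_v$, $|v|=k$, be i.i.d. with law $S^j\lambda$. For each $v$, consider the event that $G$ occurs, $|X_v|>t'$, $\rho_v(X_v)\ge\varepsilon$, and $|X_w|\le t$ for all $w\ne v$. These events are disjoint. On the $v$th one, (4.1) gives

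$$|\Psi_k(X)|\ge|A_vX_v|-M(1+t)\ge\tfrac12|A_vX_v|.$$

On $G$, the condition on the $X_w$ has conditional probability at least $1/2$. Hence, by (6.1), $a_j=\int f_u\,dS^j\lambda$ satisfies

$$a_{j+k}\ge2\int_{|x|>t'}f_u\,dS^j\lambda\ge2a_j-2t'^{\,s}.$$

So $a_{j+k}-2t'^{\,s}\ge2(a_j-2t'^{\,s})$. Since $a_j\le u^s$ for all $j$, this forces $a_j\le2t'^{\,s}$. Let $u\to\infty$.

(b) The sequence $b_j=\int_{|x|>1}f_u\,dQ^j\nu$ is bounded. By (6.1),

$$b_{j+k}\ge2\int_{|x|>1/\varepsilon}f_u\,dQ^j\nu\ge2b_j-2\varepsilon^{-s}\sup_iQ^i\nu(|x|>1).$$

Conclude as in (a). ∎

## 7. Comparison with the linear dynamics

Assume (A1) and (A3). Let $X_v$, $|v|=n$, be i.i.d. with law $\lambda$, and let $I$ be the first index maximizing $|X_v|$. Put $Y_v=|X_v|\mathbf 1_{\{v\ne I\}}$. Then $Y_v^q\le\sum_{w\ne v}|X_v|^{q/2}|X_w|^{q/2}$, and therefore

$$\mathbb E\Big[B_n^{(q-1)^+}\sum_vL(v)Y_v^q\Big]\le\mathbb EB_n^{1+(q\vee1)}\Big(\int|x|^{q/2}\,d\lambda\Big)^2.\tag{7.1}$$

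This is the source of the exponent $q/2$.

**Lemma 7.1.** *For each $n$ there is $K_n<\infty$ such that $\ell^\circ(S^n\lambda,Q^n\lambda)^r\le K_n(1+\|\lambda\|)^2$ for all laws $\lambda$.*

*Proof.* Form the random measure with one atom at $(\Psi_n(X),A_IX_I)$ and atoms at $(o,A_vX_v)$ for $v\ne I$. If $N_n=0$, take a single atom at $(\Psi_n,o)$. Its mean is a plan between $S^n\lambda$ and $Q^n\lambda$. By (4.1), its cost is at most

$$\mathbb E\Big(C_n+\sum_vL(v)Y_v\Big)^q+\mathbb E\sum_v(L(v)Y_v)^q.$$

Now use (4.2), (7.1) and $\int|x|^{q/2}\,d\lambda\le1+\|\lambda\|$. ∎

**Proposition 7.2.** *Suppose that $\sup_n\|S^n\lambda\|<\infty$. Then*

$$\sup_n\ell^\circ(S^n\lambda,Q^n\lambda)<\infty\qquad\text{and}\qquad\sup_n\|Q^n\lambda\|<\infty.$$

*If also $S^n\lambda\to\mu$ weakly, then $(Q^n\lambda)$ and $(Q^n\mu)$ converge in $\mathcal M$ to the same limit, which belongs to $\mathcal I_*$.*

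*Proof.* Interpolate through the measures $Q^iS^{n+l-i}\lambda$, $0\le i\le l$. Lemma 7.1 and (5.1) give

$$\sup_{n,l}\ \ell^\circ(S^{n+l}\lambda,Q^lS^n\lambda)\le K\sum_{i\ge0}\overline m_i(q)^{1/r}<\infty.$$

By (5.2), $\sup_{n,l}\|Q^lS^n\lambda\|<\infty$. This proves the first assertion.

Another use of (5.1) gives $\ell^\circ(Q^{n+l}\lambda,Q^lS^n\lambda)\le K\,\overline m_l(q)^{1/r}$. If $S^n\lambda\to\mu$, then $Q^lS^n\lambda\to Q^l\mu$ for each $l$. So (5.4) shows that, for every $j$,

$$\lim_{l\to\infty}\limsup_{n\to\infty}\beta(\chi_jQ^n\lambda,\chi_jQ^l\mu)=0.$$

Both sequences therefore converge to some $\nu\in\mathcal M$, and $\|\nu\|<\infty$ by Fatou's lemma.

To prove invariance, let $f$ be continuous with $|f|\le1$ and $f=0$ on $\{|x|\le\varepsilon\}$. The function $g(x)=\mathbb E\sum_if(A_ix)$ is bounded and continuous, and

$$|g(x)|\le\varepsilon^{-q}|x|^q\,\mathbb E\sum_iL_i^q\mathbf 1_{\{L_i|x|>\varepsilon\}}=o(|x|^q)\qquad(|x|\to0).$$

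Since $\|Q^n\lambda\|$ is bounded, $\int f\,dQ^{n+1}\lambda=\int g\,dQ^n\lambda\to\int g\,d\nu$. Thus $Q\nu=\nu$. ∎

## 8. Contraction at two scales

Assume (A1)–(A3). The map $S$ need not contract $\ell$, because $\Psi$ may be much steeper than its slopes. We therefore use the exponent $p$ at small distances and the exponent $q$ at large ones. For $R>0$ let

$$c(s)=s^p\wedge s^q,\qquad\Delta_R(\lambda,\lambda')=\inf\big(\mathbb E\,c(d(X,Y)/R)\big)^{1/r}.$$

Since $c^{1/r}$ is concave, $\Delta_R$ is the Wasserstein distance of order $r$ for the complete metric $c(d/R)^{1/r}$. It is finite exactly when the two laws are close. Moreover,

$$\Delta_R\le R^{-q/r}\ell,\qquad\beta\le\delta+2\Delta_R^r/c(\delta/R)\quad(\delta>0).\tag{8.1}$$

**Lemma 8.1.** *There are $k\ge1$, $\varepsilon\in(0,1/2)$ and $R_0$ such that, for all $R\ge R_0$,*

$$\Delta_R(S^k\lambda,S^k\lambda')\le\tfrac12\Delta_R(\lambda,\lambda')$$

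*whenever $\lambda$ and $\lambda'$ belong to $\mathcal U_R=\{\lambda:\lambda(|x|>\varepsilon R)\le\varepsilon\}$.*

*Proof.* Choose $k$ so that (A2) holds for $\Psi_k$ with constant $4^{-r}$, and $2^q\overline m_k(q)\le4^{-r}/2$. Let $(X_v,Y_v)$, $|v|=k$, be i.i.d. copies of a coupling of $\lambda$ and $\lambda'$. Put $D_v=d(X_v,Y_v)$, and let $D$ be a generic copy. Define $Z_v=Y_v$ if $D_v\le R$, and $Z_v=X_v$ otherwise.

*Small displacements.* By (A2),

$$\mathbb E\,c\big(d(\Psi_k(X),\Psi_k(Z))/R\big)\le4^{-r}\,\mathbb E\big[(D/R)^p;D\le R\big]\le4^{-r}\,\mathbb E\,c(D/R).\tag{8.2}$$

*Large displacements.* Put $H_v=d(Z_v,Y_v)=D_v\mathbf 1_{\{D_v>R\}}$, with generic copy $H$, and put $V=d(\Psi_k(Z),\Psi_k(Y))$. Let

$$J=\{v:|X_v|\vee|Y_v|>\varepsilon R\}.$$

Given the tree, each $v$ belongs to $J$ independently, with probability at most $2\varepsilon$. Since $\varepsilon<1/2$, we have $H_v=0$ off $J$. In particular, $V=0$ if $J$ is empty.

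Suppose that $J=\{v\}$. Then $V\le L(v)H_v$, and (4.1) gives $V\le d(A_vZ_v,A_vY_v)+2C_k+2\varepsilon RB_k$. As $H_v$ is either $0$ or greater than $R$, it follows that

$$V\le d(A_vZ_v,A_vY_v)+\eta_vH_v,\qquad\eta_v=L(v)\wedge(2C_k/R+2\varepsilon B_k).$$

Suppose that $|J|\ge2$. Then, by (4.2),

$$V^q\le B_k^{(q-1)^+}\sum_vL(v)H_v^q\,\mathbf 1_{\{J\setminus\{v\}\ne\varnothing\}}.$$

Given the tree, the indicator is independent of $H_v$ and has mean at most $2\varepsilon N_k$. Combining the cases,

$$\mathbb EV^q\le\Big(2^q\overline m_k(q)+2^q\,\mathbb E\sum_v\eta_v^q+2\varepsilon\,\mathbb EB_k^{1+(q\vee1)}\Big)\mathbb EH^q.$$

By dominated convergence we can choose $\varepsilon$ and $R_0$, independently of the coupling, so that the bracket is at most $4^{-r}$ for all $R\ge R_0$. Then $\mathbb E\,c(V/R)\le4^{-r}\,\mathbb E\,c(D/R)$. Together with (8.2) and the triangle inequality, this proves the lemma. ∎

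From now on, $k$ is as in Lemma 8.1.

**Lemma 8.2.** *Let the laws $(\gamma_n)$ be bounded in probability, with $\ell(S^k\gamma_n,\gamma_{n+k})\le K$ for all $n$. Put*

$$\mathcal B_n=\{\lambda:\Delta_R(\lambda,\gamma_n)\le2KR^{-q/r}\}.$$

*If $R$ is large enough, then for every $n$ the map $S^k$ sends $\mathcal B_n$ into $\mathcal B_{n+k}$ and contracts $\Delta_R$ on $\mathcal B_n$ by the factor $1/2$.*

*Proof.* For $\lambda\in\mathcal B_n$, Markov's inequality gives

$$\lambda(|x|>\varepsilon R)\le\gamma_n(|x|>\varepsilon R/2)+(2K)^rR^{-q}/c(\varepsilon/2).$$

So all the $\mathcal B_n$ lie in $\mathcal U_R$ when $R$ is large, and Lemma 8.1 applies. By (8.1),

$$\Delta_R(S^k\lambda,\gamma_{n+k})\le\tfrac12\Delta_R(\lambda,\gamma_n)+KR^{-q/r}\le2KR^{-q/r}.\qquad∎$$

**Proposition 8.3.** *Let $\lambda$ be a law with $\sup_{n\ge0}\|Q^n\lambda\|<\infty$ and $Q^n\lambda\to\nu$ in $\mathcal M$. Then $S^n\lambda$ converges weakly to an element of $\mathcal F_*$ that depends only on $\nu$.*

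*Proof.* Take $t\ge1$ with $\nu(|x|=t)=0$ and $Q^n\lambda(|x|>t)\le1$ for all $n$. The laws $\gamma_n=(Q^n\lambda)^t$ converge weakly to $\nu^t$, and $\|\gamma_n\|$ is bounded. Consider the chain

$$S^k\gamma_n,\quad Q^k\gamma_n,\quad Q^{n+k}\lambda,\quad\gamma_{n+k}.$$

By Lemma 7.1, (5.1) and (5.3), the $\ell^\circ$-distances between consecutive terms are bounded in $n$. By (5.2), $\|S^k\gamma_n\|$ is bounded. Lemma 5.1 therefore gives $\ell(S^k\gamma_n,\gamma_{n+k})\le K$. In the same way $\ell(S^j\lambda,\gamma_j)<\infty$ for each $j$, and we enlarge $K$ to bound these distances for $0\le j<k$.

Fix $R$ as in Lemma 8.2. By induction, $S^n\lambda\in\mathcal B_n$ for all $n$. Since $s^{q/2}\le1+c(s)$, it follows that $\|S^n\lambda\|$ is bounded. Lemma 8.2 also gives

$$\Delta_R(S^{n+jk}\lambda,S^{jk}\gamma_n)\le2^{1-j}KR^{-q/r}\qquad(n,j\ge0).$$

Using (8.1) and the continuity of $S$, we obtain

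$$\lim_{j\to\infty}\limsup_{n\to\infty}\beta(S^n\lambda,S^{jk}\nu^t)=0.$$

Hence $S^n\lambda$ converges weakly to $\mu=\lim_jS^{jk}\nu^t$. Continuity and Fatou's lemma give $\mu\in\mathcal F_*$. For two initial laws with the same $\nu$ we may use the same $t$, so their limits agree. ∎

## 9. The proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* (a) Apply Proposition 7.2 with $\lambda=\mu$. It gives $\nu_\mu\in\mathcal I_*$, and shows that $\ell^\circ(\mu,Q^n\mu)$ and $\|Q^n\mu\|$ are bounded. For large $t$ with $\nu_\mu(|x|=t)=0$, (5.3) and Lemma 5.1 show that $\ell(\mu,(Q^n\mu)^t)$ is bounded. By lower semicontinuity, $\ell(\mu,\nu_\mu^t)<\infty$.

(b) Proposition 8.3, applied with $\lambda=\mu$, shows that $\nu_\mu$ determines $\mu$. Now let $\nu\in\mathcal I_*$. Off $o$, the difference $\nu-Q^n\nu^t$ is the nonnegative measure $Q^n(\nu|_{\{|x|\le t\}})$, and

$$\int|x|^q\,d(\nu-Q^n\nu^t)\le\overline m_n(q)\int_{|x|\le t}|x|^q\,d\nu\to0.$$

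Thus $\|Q^n\nu^t\|\le\|\nu\|$ and $Q^n\nu^t\to\nu$. By Proposition 8.3 and its proof, $S^n\nu^t$ converges to some $\mu\in\mathcal F_*$, with $\|S^n\nu^t\|$ bounded. Proposition 7.2 then gives $\nu_\mu=\nu$.

Any solution $\mu'$ close to $\nu^t$ lies in $\mathcal F_*$, and $\ell^\circ(Q^n\mu',Q^n\nu^t)\to0$ by (5.1). By (5.4), $\nu_{\mu'}=\nu$, so $\mu'=\mu$.

(c) Pass to a common multiple of the integers in (A3) and (A4). Lemma 6.1 then applies with $s=q/2$ and $s'=q$. Use it for constant orbits. ∎

*Proof of Theorem 2.2.* If $S^n\lambda\to\mu$, then $\|S^n\lambda\|$ is bounded by Lemma 6.1(a), and $Q^n\lambda\to\nu_\mu$ by Proposition 7.2.

Conversely, let $Q^n\lambda\to\nu_\mu$. By Lemma 6.1(b), $M=\sup_n\int_{|x|>1}|x|^{q/2}\,dQ^n\lambda$ is finite. In particular, each $\|Q^n\lambda\|$ is finite. Choose $l$ with $\overline m_l(q)\le1/2$. Splitting $Q^n\lambda$ at $|x|=1$ gives

$$\|Q^{n+l}\lambda\|\le\tfrac12\|Q^n\lambda\|+\overline m_l(q/2)\,M.$$

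So $\|Q^n\lambda\|$ is bounded. By Proposition 8.3, $S^n\lambda$ has the same limit as $S^n\mu=\mu$. ∎

## 10. Endogeny

*Proof of Theorem 2.3.* Give $E^2$ the sum metric, and let the same realization of $\Psi$, and of each $A_i$, act on both coordinates. This bivariate equation satisfies (A1) with $2C$ in place of $C$. It inherits (A3), and also (A2) when that holds, because the extra factors $2^{q+1}$ and $2^{p+1}$ are absorbed by increasing $n$.

Denote its transforms by $S_2$ and $Q_2$, and write $\nu^{\nearrow}$ for the image of a measure $\nu$ under $x\mapsto(x,x)$. By [1, Theorem 11(c)], $\mu$ is endogenous if and only if $S_2^n(\mu\otimes\mu)\to\mu^{\nearrow}$ weakly.

Suppose that this convergence holds. The laws $S_2^n(\mu\otimes\mu)$ have marginals $\mu$, so Proposition 7.2 applies and gives $Q_2^n(\mu\otimes\mu)\to\nu_\mu^{\nearrow}$. Let $X$ and $Y$ be independent with law $\mu$. Applying Markov's inequality to the smaller of the two,

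$$\int\chi_j(x)\chi_j(y)\,dQ_2^n(\mu\otimes\mu)\le j^q\,\overline m_n(q)\,\mathbb E(|X|\wedge|Y|)^q\le j^q\,\overline m_n(q)\big(\mathbb E|X|^{q/2}\big)^2\to0.$$

Hence $\int\chi_j^2\,d\nu_\mu=0$ for all $j$, and $\nu_\mu=0$.

Conversely, assume (A2) and $\nu_\mu=0$. By Theorem 2.1(a), $\mu$ has a finite $q$th moment. The $q$th moments of $Q_2^n(\mu\otimes\mu)$ and $Q_2^n\mu^{\nearrow}$ therefore tend to $0$. By Proposition 8.3, $S_2^n(\mu\otimes\mu)$ has the same limit as $S_2^n\mu^{\nearrow}=\mu^{\nearrow}$. ∎

## 11. Scalar and matrix slopes

We use Deny's theorem on the line in the following form [14, 19]. Let $\tau$ be a probability measure on $\mathbb R$ other than $\delta_0$. Every nonnegative, locally integrable solution of $g(y)=\int g(y+u)\,\tau(du)$ is almost everywhere a sum of terms $h(y)e^{\gamma y}$, one for each real root $\gamma$ of $\int e^{\gamma u}\tau(du)=1$. Each $h$ is nonnegative and has every point of $\operatorname{supp}\tau$ as a period.

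*Proof of Corollary 2.4.* Here $\overline m_n=\underline m_n=m^n$.

(a) By dominated convergence, there is $\theta\in(0,1\wedge q)$ with

$$\kappa'=\mathbb E\sum_{i:T_i>0}(T_i\vee1)^\theta<1.$$

Let $X$ be a solution and put $f_u(x)=(|x|\wedge u)^\theta$. Use (4.1) at the index $I$ of the largest argument. For $j\ne I$, either $|X_j|\le t$ or some other argument has modulus greater than $t$. By subadditivity,

$$\mathbb Ef_u(X)\le\mathbb EC^\theta+t^\theta\,\mathbb EB+\big(\kappa'+\mathbb E[BN]\,\mathbb P(|X|>t)\big)\mathbb Ef_u(X).$$

Taking $t$ large and then $u\to\infty$ gives $\mathbb E|X|^\theta<\infty$. Since $m(\theta)<1$, we may replace $q$ by $\theta$, and then $\mathcal F=\mathcal F_*$.

If $\nu\in\mathcal I$, then $\nu(|x|>t)\le K(1+t^{-\theta})$ for all $t>0$. Invariance gives

$$\nu(|x|>t)\le K\big(m(0)^n+t^{-\theta}m(\theta)^n\big)\to0.$$

So $\mathcal I=\{0\}$, and Theorem 2.1(b) completes the proof of (a).

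(b) By convexity, $m>1$ on $(-\infty,\alpha)$ and $m<1$ on $(\alpha,q]$. Lowering $q$ into $(\alpha,2\alpha)$ gives (A3) and (A4).

Let $\nu\in\mathcal I$, let $F$ be a Borel subset of the unit sphere, and put $u(t)=\nu(|x|>t,\ x/|x|\in F)$. Then $u(t)=\mathbb E\sum_{T_i>0}u(t/T_i)$. Apply Deny's theorem to $g(y)=e^{\alpha y}u(e^y)$ and $\tau=\mathbb E\sum_{T_i>0} T_i^\alpha\delta_{-\log T_i}$. It gives

$$u(t)=h_1(t)t^{-\alpha}+h_2(t)t^{-\alpha'}\qquad\text{for almost every }t,$$

with nonnegative, multiplicatively periodic $h_1,h_2$. The second term occurs only if $m(\alpha')=1$ for some $\alpha'>q$. Since $u(t)=O(t^{-q})$ as $t\downarrow0$, it vanishes. Monotonicity and right continuity now give $u(st)=s^{-\alpha}u(t)$ for all $t>0$ and $s\in\mathbb G$. So $\nu$ has the stated homogeneity. Conversely, every measure in $\mathcal M$ with this homogeneity is invariant, and it integrates $|x|^q\wedge1$ because $q>\alpha$.

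If $\mathbb G=(0,\infty)$, polar coordinates give the parametrization by $\sigma$. Couple $X\sim\mu$ and $Y\sim\nu_\mu^{t_0}$ so that $\mathbb E|X-Y|^q<\infty$. Then $t^\alpha\,\mathbb P(|X-Y|>\delta t)\to0$ for every $\delta>0$. Testing against bounded Lipschitz functions that vanish near $0$ yields $t^\alpha\mu(t\,\cdot)\to\nu_\mu$. ∎

*Proof of Theorem 1.1.* Conditions (A1)–(A3) hold with $q=p$ and $L_i=1\vee N^{1/p}G_i$, since $T_i\le G_i$. Apply Corollary 2.4 and Theorem 2.3. ∎

*Proof of Corollary 2.5.* In finite dimension, $\overline m_n(s)$ and $\mathbb E\sum_{|v|=n}\|A_v\|^s$ are comparable, uniformly in $n$. So $\varrho(q)<1$. By convexity there is $\alpha\in(0,q)$ with $\varrho>1$ on $(0,\alpha)$, $\varrho(\alpha)=1$, and $\varrho<1$ on $(\alpha,q]$.

For $x\ne0$, consider the smallest subspace that almost surely contains all $A_wx$ with $|w|\le l$. It increases strictly with $l$ until it becomes invariant, so it equals $E$ when $l=\dim E-1$. By compactness, for each $s\in(0,q]$ there is $\delta>0$ such that

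$$\mathbb E\sum_{|w|<\dim E}|MA_wx|^s\ge\delta\|M\|^s$$

for all linear maps $M$ and unit vectors $x$. Put $a_n(x)=\mathbb E\sum_{|v|=n}|A_vx|^s$. Taking $M=A_v$ and using submultiplicativity,

$$\delta\varrho(s)^n\le\sum_{j<\dim E}a_{n+j}(x)\le a_n(x)\sum_{j<\dim E}\overline m_j(s).$$

Thus $\underline m_n(s)^{1/n}\to\varrho(s)$. Lowering $q$ into $(\alpha,2\alpha)$ gives (A3) and (A4).

The operator $Pg(x)=\mathbb E\sum_i|A_ix|^\alpha g(A_ix/|A_ix|)$ preserves continuous functions on the unit sphere, and $P1>0$. By the Schauder–Tychonoff theorem, there is a probability measure $\sigma$ with $\sigma P=z\sigma$ for some $z>0$. Since $\underline m_n(\alpha)\le z^n\le\overline m_n(\alpha)$, we have $z=1$. The measure $\sigma(d\omega)\,t^{-\alpha-1}dt$, in polar coordinates, therefore belongs to $\mathcal I$. ∎

## 12. The boundary case

We prove Theorem 3.1. We may assume that $q<2\alpha$. By strict convexity, $m>1$ on $[0,q]\setminus\{\alpha\}$. Write $T(v)$ for the product of the weights along the path to $v$, and put

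$$\Phi g(t)=\mathbb E\prod_ig(tT_i),\qquad g_c(t)=\varphi(ct^\alpha).$$

The hypotheses of [2] are satisfied, and we use the following facts from that paper.

- The transform $\varphi$ exists. The functions $g_c$, $c>0$, are the only nonincreasing, $[0,1]$-valued fixed points of $\Phi$ that satisfy $g(0)=g(0+)=1$ and take some value in $(0,1)$ (Proposition 2.1 and Theorem 2.2).
- As $s\downarrow0$, the ratio $(1-\varphi(s))/s$ is slowly varying and tends to infinity (Theorem 3.1 and Proposition 6.3).
- Almost surely, $\max_{|v|=n}T(v)\to0$ (Lemma 8.6). Since $\sum_{|v|=n}T(v)^\alpha$ is a nonnegative martingale, it follows that $\sum_{|v|=n}T(v)^p\to0$ almost surely.

Let $F(x)=e^{-x^p}$ and $\hat\lambda(t)=\int F(tx)\,\lambda(dx)$. For i.i.d. $X_i\sim\lambda$, the variable $Z=(\sum T_i^pX_i^p)^{1/p}$ satisfies $\mathbb EF(tZ)=\Phi\hat\lambda(t)$. Since $\alpha<p$, the function $s\mapsto\varphi(cs^{\alpha/p})$ is a Laplace transform. So $g_c=\hat\gamma_c$ for some law $\gamma_c$.

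Say that $\lambda$ has *tail constant* $c$ if $\lambda(x,\infty)/\gamma_1(x,\infty)\to c$. Karamata's Tauberian theorem [8, Corollary 8.1.7] gives

$$\gamma_1(x,\infty)\sim\frac{1-\varphi(x^{-\alpha})}{\Gamma(1-\alpha/p)}.$$

So tail constants agree with the parameter in the theorem up to a fixed factor. The same theorem, or Markov's inequality when $c=0$, gives

$$\hat\lambda(t)=g_c(t)+O(t^\alpha)\ \text{ as }t\downarrow0\quad\Longrightarrow\quad\lambda\text{ has tail constant }c.\tag{12.1}$$

### Step 1: Two inequalities

For $x,y\ge0$ and $0<\eta\le1/2$,

$$|F(x)-F(y)|\le K\eta\,(1-F(y))+(2|x-y|/\eta)^q.$$

If $|x-y|\le\eta y$, this follows from the mean value theorem. Otherwise $x\vee y\le2|x-y|/\eta$, and $|F(x)-F(y)|\le(x\vee y)^p\wedge1\le(x\vee y)^q$.

Define $\varepsilon>0$ by $\alpha+\varepsilon=q(1-\varepsilon)$, and take $\eta=t^\varepsilon/2$. For nonnegative random variables $Z,Z'$ and $0<t\le1$, we obtain

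$$|\mathbb EF(tZ')-\mathbb EF(tZ)|\le Kt^\varepsilon\,\mathbb E(1-F(tZ))+Kt^{\alpha+\varepsilon}\,\mathbb E|Z-Z'|^q.\tag{12.2}$$

Next we use a combination of powers as a barrier, as is customary for KPP equations. Let

$$w(t)=t^\alpha-t^{\alpha+\varepsilon/4}+t^{\alpha+\varepsilon/2}.$$

Then $w(t)\ge t^\alpha\wedge t^{\alpha+\varepsilon/2}$ for all $t$, and $w(t)\le t^\alpha$ for $t\le1$. We claim that for each $K_1$ there is $K_2$ with the following property. If $e,e'$ are measurable and $[0,1]$-valued, $e\le K_2w$, and

$$e'(t)\le(1+K_1t^\varepsilon)\,\mathbb E\sum_ie(tT_i)+K_1t^{\alpha+\varepsilon/2}\qquad(t\le1),\tag{12.3}$$

then $e'\le K_2w$. Indeed,

$$\mathbb E\sum_iw(tT_i)=w(t)-\big(m(\alpha+\varepsilon/4)-1\big)t^{\alpha+\varepsilon/4}+O(t^{\alpha+\varepsilon/2}).$$

Hence the right-hand side of (12.3), with $w$ in place of $e$, is at most $w(t)$ on some interval $[0,t_1]\subset[0,1]$. It suffices to take $K_2\ge1$ with $K_2w\ge1$ on $[t_1,\infty)$.

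### Step 2: Tightness

We have $\Psi(X)\le Z+C$. Apply (12.2) with $Z'=Z+C$, and use $1-\Phi g(t)\le\mathbb E\sum(1-g(tT_i))$. This shows that $e=1-\hat\lambda$ and $e'=1-\widehat{S\lambda}$ satisfy (12.3), with $K_1$ independent of $\lambda$. By induction, $1-\widehat{S^n\delta_0}\le K_2w$, so $(S^n\delta_0)$ is tight.

Iterating the Lipschitz hypothesis gives

$$|\Psi_n(x)-\Psi_n(y)|\le\Big(\sum_{|v|=n}T(v)^p|x_v-y_v|^p\Big)^{1/p}.\tag{12.4}$$

When $y=0$ and the $x_v$ are i.i.d. with law $\gamma_c$, the right-hand side has law $\gamma_c$. So $(S^n\gamma_c)$ is tight as well.

### Step 3: Comparison along a tight orbit

Let $\lambda_n=S^n\lambda$ be tight. By Lemma 6.1(a) with $s'=\alpha$, its moments of each order $s<\alpha$ are bounded. Take $X_i\sim\lambda_n$ and $Z'=\Psi(X)$. Then

$$|Z-Z'|\le C+2\sum_{j\ne I}L_jX_j,$$

and the $q$th moment of this is bounded in $n$ by (4.2) and (7.1), because $q/2<\alpha$. Also $\mathbb E(1-F(tZ))\le m(s)t^s\int x^s\,d\lambda_n$. Choosing $s<\alpha$ sufficiently near $\alpha$ in (12.2), we get

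$$|\hat\lambda_{n+1}(t)-\Phi\hat\lambda_n(t)|\le K_1t^{\alpha+\varepsilon/2}\qquad(t\le1,\ n\ge0).$$

For $[0,1]$-valued $f$ and $g$ we have $|\Phi f-\Phi g|(t)\le\mathbb E\sum|f-g|(tT_i)$. Step 1 therefore provides $K_2$ such that, for all $n$ and all measurable $g:[0,\infty)\to[0,1]$,

$$|\hat\lambda_n-g|\le K_2w\quad\Longrightarrow\quad|\hat\lambda_{n+1}-\Phi g|\le K_2w.\tag{12.5}$$

### Step 4: Every solution has a tail constant

Let $\mu$ be a solution. The nonincreasing, $[0,1]$-valued functions $g$ with $|\hat\mu-g|\le K_2w$ form a nonempty complete lattice. By (12.5), the monotone map $\Phi$ preserves it. Tarski's theorem gives a fixed point $g$ in this lattice, and $g(0)=g(0+)=1$.

Suppose that $g$ is $\{0,1\}$-valued and not identically $1$. Evaluating $g=\Phi g$ just below its jump shows that all $T_i\le1$ almost surely. This contradicts $m(q)>m(\alpha)$. Therefore $g=g_c$ for some $c\ge0$, and $\mu$ has tail constant $c$ by (12.1).

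### Step 5: Uniqueness, attraction and existence

Let $\lambda$ and $\lambda'$ have the same tail constant $c$. Construct $X\sim\lambda$, $X'\sim\lambda'$ and $Y\sim\gamma_1$ as quantile transforms of one uniform variable $U$. By regular variation, $X/Y$ and $X'/Y$ tend to $c^{1/\alpha}$ as $U\to1$. So for each $\delta>0$ there is a constant $K_\delta$ with $|X-X'|\le\delta Y+K_\delta$. For i.i.d. copies, (12.4) gives

$$|\Psi_n(X)-\Psi_n(X')|\le\delta\Big(\sum_{|v|=n}T(v)^pY_v^p\Big)^{1/p}+K_\delta\Big(\sum_{|v|=n}T(v)^p\Big)^{1/p}.$$

The first term has the law of $\delta Y$, and the second tends to $0$ almost surely. Hence $\beta(S^n\lambda,S^n\lambda')\to0$. This proves uniqueness and attraction.

By Step 2 and (12.5), $|\widehat{S^n\gamma_c}-g_c|\le K_2w$ for all $n$. So $S\gamma_c$ and every subsequential limit of $(S^n\gamma_c)$ have tail constant $c$. In particular, $\beta(S^n\gamma_c,S^{n+1}\gamma_c)\to0$. By continuity of $S$, any subsequential limit is a solution. This completes the proof of Theorem 3.1. ∎

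## 13. Equations without bunching

*Proof of Proposition 3.2.* (a) Take $a\in(\theta,q/2)$, and put $t=2^{-1/a}$ and $s=2^{-1/(2a)}$. On $[0,\infty)^2$ with the maximum norm, let $N=2$ and

$$\Psi\big((x_1,y_1),(x_2,y_2)\big)=\big(t(x_1\vee x_2),\ s(y_1\vee y_2\vee(x_1\wedge x_2))\big).$$

Both slopes are $(x,y)\mapsto(tx,sy)$. Conditions (A1)–(A3) hold with $p=q$, since $2s^q<1$, and $\underline m_1(\theta)=2t^\theta>1$. The measure $x^{-a-1}dx$ on the first axis belongs to $\mathcal I$. It suffices to show that every solution $(X,Y)$ has $X=0$ almost surely.

Suppose not. From $\mathbb P(X\le tx)=\mathbb P(X\le x)^2$ we get $\mathbb P(X>x)\ge\delta x^{-a}$ for some $\delta>0$ and all large $x$. The second coordinate satisfies

$$\mathbb P(Y\le sy)=\mathbb P(Y\le y)^2-\mathbb P(X>y,\ Y\le y)^2.$$

Put $z_n=\mathbb P(Y>s^{-n})$. Dropping the last term shows that $z_n=O(2^{-n})$. Keeping it gives, for large $n$,

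$$z_{n-1}\ge2z_n-z_n^2+(\delta2^{-n/2}-z_n)^2\ge2z_n+\delta^22^{-n-1}.$$

Then $2^nz_n\to-\infty$, which is impossible.

(b) Let $\Psi(x)=\frac14\big(x_1\vee(x_2\wedge x_3)\big)$. The hypotheses hold with $p=1$, $G_i=1/4$ and $T=(1/4,0,0)$. An invariant measure satisfies $\nu(x,\infty)=\nu(4x,\infty)$, so it is zero.

A law with tail function $u$ is a solution if and only if $u(x)=g(u(4x))$, where $g(z)=z+z^2-z^3$. This $g$ is an increasing homeomorphism of $[0,1]$ with $g(z)>z$ on $(0,1)$. Hence each $z\in(0,1)$ gives a solution, defined through the iterates of $g$ by

$$u(x)=g^{-n}(z)\qquad(4^n\le x<4^{n+1},\ n\in\mathbb Z).\qquad∎$$

*Proof of Theorem 3.3.* Let $S'$ be the transform associated with $\Psi'$. Let $\mu=S\mu$ have a finite moment of order $\theta=q/(j+1)$, and let the $X_i$ be i.i.d. with law $\mu$. Put $Y_i=0$ if $X_i$ is among the $j$ arguments of largest modulus, with ties broken by index, and $Y_i=|X_i|$ otherwise. Replacing all but these $j$ arguments by $o$ gives

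$$d(\Psi(X),\Psi'(X))\le C+2\sum_iL_iY_i.$$

The variable $Y_i^q$ is at most the sum, over all sets of $j$ indices other than $i$, of $|X_i|^\theta$ times the product of the corresponding $|X_l|^\theta$. Its conditional mean is therefore at most $N^j(\mathbb E|X_1|^\theta)^{j+1}$. By (4.2), $\ell(\mu,S'\mu)<\infty$.

Again by (4.2), $S'$ is Lipschitz for $\ell$. Thus $\ell(\mu,S'^k\mu)<\infty$, where $k$ is given by Lemma 8.1 for $\Psi'$. Apply Lemma 8.2 with $\gamma_n=\mu$. The map $S'^k$ contracts a closed $\Delta_R$-ball about $\mu$ into itself. This ball is complete, by (8.1) and lower semicontinuity, so it contains a fixed point $\mu'$ of $S'^k$.

Any two laws lie in $\mathcal U_R$ for large $R$. By Lemma 8.1, two close fixed points of $S'^k$ therefore coincide. Applied to $\mu'$ and $S'\mu'$, this shows that $S'\mu'=\mu'$. It also gives uniqueness. The roles of $\Psi$ and $\Psi'$ are symmetric. ∎
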